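\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Qin}{Q_{\mathrm{in}}}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[The Semisuper Efimov Law]{On the Semisuper Efimov Law for Four Particles in Dimension Two}
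\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotics of the negative eigenvalues of four particles in the plane with short-range three-body forces. If the masses are equal and every triple has a virtual level at zero, then $E_n\sim-C_*\exp(-2(\pi n+\theta)^2/27)$, as predicted by Nishida. The constant $C_*$ is computed explicitly from three-body data. For arbitrary masses and any set of resonant triples we count the eigenvalues up to a bounded error. We also show that arbitrarily weak repulsive pair forces leave only finitely many eigenvalues.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The main result of this work locates the weakly bound states of four particles in the plane with resonant three-body forces. We complement it by counting these states for all masses, and by showing that pair repulsion removes all but finitely many of them.

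Efimov \cite{Ef} found that three particles in $\R^3$ with short-range forces have infinitely many bound states when the pairs have zero-energy resonances. Yafaev \cite{Ya} proved this, and variational proofs are due to Ovchinnikov and Sigal \cite{OS} and Tamura \cite{T91}. The number of eigenvalues below $E<0$ grows like a multiple of $|\log|E||$, see \cite{So,T93}. The finer geometric law for individual eigenvalues has been derived in zero-range models, see for instance \cite{FFT}. For three fermions in the plane a doubly exponential law was predicted in \cite{NMS}, and the leading term of the counting function was obtained in \cite{Gr,T19}.

For one- and two-dimensional particles with pair forces, Barth, Bitter and Vugalter \cite{BBV} excluded an Efimov effect, except in the case of four particles in the plane. For this case Nishida \cite{Ni} had predicted a new phenomenon, the \emph{semisuper Efimov effect}. According to his prediction, four bosons with a resonant three-body force and no pair force have eigenvalues
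\begin{equation}\label{eq:nishida}
E_n\propto-\exp\bigl(-\tfrac2{27}(\pi n+\theta)^2\bigr),
\end{equation}
and a pair force of finite scattering length destroys this sequence. His arguments are a leading-logarithm approximation in a separable model and a renormalization group calculation. Horinouchi \cite{Ho} extended them to certain unequal masses.

The closest earlier work is that of Rau and Schulz \cite{RS}, which to our knowledge is the only rigorous result on this effect. They prove that identical particles with short-range three-body potentials in $L^2(\R^4)$ and a virtual level have infinitely many negative eigenvalues. Their proof uses trial states built from a double-well problem. It gives no upper bound on the number of eigenvalues and does not identify the constant in \eqref{eq:nishida}.

Here we prove \eqref{eq:nishida} under the hypotheses of \cite{RS}, in the strong sense that the quotient of the two sides converges. We also compute the limit. The potentials may change sign and need no symmetry. For unequal masses, the same kind of law holds whenever two or three triples are resonant, and for four resonant triples under an explicit condition on the masses. Outside this range we only count the eigenvalues up to $O(1)$. Pair forces with an attractive part are not treated.

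Our starting point is the hyperspherical picture used in physics, see \cite{Ma}. On each sphere in configuration space we project onto the exact resonance functions of the triples. In the logarithm of the hyperradius this leads to a Bessel equation, which is the position-space counterpart of the equation found in \cite{Ni}. The remaining degrees of freedom couple to it so weakly that the phase of its solutions survives. Splitting off a zero-energy solution and localizing with logarithmic cut-offs are techniques of Vugalter and Zhislin \cite{VZ}, see also \cite{BBV}. The dimension count in Lemma~\ref{lem:zero} adapts the boundary pairing argument of scattering theory.

\subsection{Structure of the Paper}
Section~\ref{sec:prelim} fixes the operators and the constants in our formulas. Section~\ref{sec:main} states the results and derives the eigenvalue law from Lemmas~\ref{lem:count} and~\ref{lem:locate}. These are proved in Sections~\ref{sec:adiabatic} and~\ref{sec:locate}. Pair forces are the subject of Section~\ref{sec:pair}. Appendix~\ref{app:int} evaluates an integral, and Appendix~\ref{app:res} proves the facts we need about three-body resonances.

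\section{Preliminaries}\label{sec:prelim}
The particles have masses $m_1,\dots,m_4>0$, total mass $M$ and positions $r_1,\dots,r_4\in\R^2$. We label a triple by the particle $j$ that it does \emph{not} contain. All functions are real-valued, and $\gamma$ is Euler's constant.

\begin{definition}[Short Range and Virtual Levels]
A potential $V\in L^2(\R^4)$ is \emph{short-range} if $V(x)=O(|x|^{-2-\delta})$ at infinity for some $\delta\in(0,1)$. The operator $h=-\Delta+V\ge0$ has a \emph{virtual level} if $-\Delta+(1+\epsilon)V$ has negative spectrum for every $\epsilon>0$.
\end{definition}

\subsection{Center of Mass Coordinates}
We give the space $\{\sum m_ir_i=0\}$ the norm $|x|^2=2\sum m_i|r_i|^2$. It is then isometric to $\R^6$, and the kinetic energy $-\sum(2m_i)^{-1}\Delta_{r_i}$ becomes $-\Delta$. Let $Y_j$ be the plane on which the three particles of triple $j$ coincide. We write $x=x_j+y_j$ with $y_j\in Y_j$ and $x_j\in Y_j^\perp\simeq\R^4$, so that $x_j$ is the internal coordinate of the triple. Our operators are
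\[
H=-\Delta+\sum_{j=1}^4V_j(x_j)\quad\text{on }L^2(\R^6),\qquad h_j=-\Delta+V_j\quad\text{on }L^2(\R^4),
\]
with short-range $V_j$ and a common $\delta$. By the Sobolev inequality in $\R^4$ the potentials are infinitesimally form bounded. We denote the form of $H$ by $Q$. Except in Theorem~\ref{thm:pair} and its proof, we assume $h_j\ge0$ for all $j$, and we put
\[
\cR=\{j:h_j\text{ has a virtual level}\}.
\]

In the decomposition $\R^6=\R^3\otimes\R^2$ we have $Y_j=e_j\otimes\R^2$, where the unit vector $e_j$ is proportional to $(\delta_{ij}-m_j/M)_{i}$. For $j\ne k$ this gives
\begin{equation}\label{eq:sigma}
|x_j|^2=\sigma_{jk}|x|^2\quad\text{on }Y_k,\qquad
\sigma_{jk}=1-(e_j\cdot e_k)^2=\frac{M(M-m_j-m_k)}{(M-m_j)(M-m_k)}>0.
\end{equation}

\subsection{Resonances and Their Coupling}
Let $D=x\cdot\nabla+2$ on $\R^4$. We equip the homogeneous Sobolev space $\dot H^1(\R^4)$ with the norm $\|\nabla f\|_2$. The following facts are essentially known, compare \cite{RS}. A proof is given in Appendix~\ref{app:res}.

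\begin{lemma}[Three-Body Threshold]\label{lem:res}
If $j\notin\cR$, then $h_j[f]\ge c\|\nabla f\|_2^2$ on $\dot H^1(\R^4)$ for some $c>0$. If $j\in\cR$, there is a unique $\varphi_j\in\dot H^1(\R^4)$ with $h_j\varphi_j=0$ and
\[
\varphi_j=|x|^{-2}+O(|x|^{-2-\delta})\quad\text{at infinity}.
\]
It satisfies $\varphi_j\ge0$, $D\varphi_j=O(|x|^{-2-\delta})$ at infinity and $\int V_j\varphi_j=-4\pi^2$. Moreover, $h_j[f]\ge c\|\nabla f\|_2^2$ for all $f$ orthogonal to $\varphi_j$ in $\dot H^1$.
\end{lemma}

For $j\in\cR$ we define a length $\rho_j>0$ by
\[
\int_{|x|<r}\varphi_j^2\,dx=2\pi^2\log(r/\rho_j)+O(r^{-\delta}),\qquad r\to\infty.
\]
Two symmetric matrices indexed by $\cR$ will govern the spectrum. With the dilogarithm $\Li_2$, their entries are
\begin{equation}\label{eq:matrices}
\Gamma_{jj}=0,\quad A_{jj}=-\log\rho_j,\qquad
\Gamma_{jk}=\frac2{\sigma_{jk}},\quad
A_{jk}=\frac{\pi^2/6-\Li_2(1-\sigma_{jk})}{2\sigma_{jk}}\quad(j\ne k).
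\end{equation}

\begin{lemma}[Signature of $\Gamma$]\label{lem:sign}
If $|\cR|\ge2$, then $\Gamma$ has a positive eigenvalue. All its other eigenvalues are negative if and only if one of the following holds:
\begin{itemize}
\item[(i)] $|\cR|\in\{2,3\}$;
\item[(ii)] $|\cR|=4$ and the numbers $s_j=((m_1+m_j)(M-m_1-m_j))^{-1/2}$, $j=2,3,4$, satisfy the strict triangle inequalities.
\end{itemize}
\end{lemma}
\begin{proof}
The matrix is nonzero and has trace zero. This settles the first claim and the case $|\cR|=2$. For $|\cR|=3$ the determinant is positive, so the signature is $(+,-,-)$. For $|\cR|=4$, interlacing gives one positive and two negative eigenvalues, and the last eigenvalue has the sign of $\det\Gamma$. Now $\Gamma$ is congruent to the matrix with zero diagonal and entries $(M-m_j-m_k)^{-1}$. The determinant of that matrix is
\[
-(s_2+s_3+s_4)(-s_2+s_3+s_4)(s_2-s_3+s_4)(s_2+s_3-s_4).\qedhere
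\]
\end{proof}

\section{Main Theorems}\label{sec:main}
Let $E_1\le E_2\le\cdots$ be the negative eigenvalues of $H$, repeated according to multiplicity. Let $N(E)$ be the dimension of the spectral subspace of $H$ for $(-\infty,E)$.

\begin{theorem}[The Semisuper Efimov Law]\label{thm:equal}
Suppose that the masses are equal and that every $h_j$ has a virtual level. Then there is $\theta\in\R$ such that
\[
E_n=-\bigl(C_*+o(1)\bigr)\exp\Bigl(-\frac2{27}(\pi n+\theta)^2\Bigr),\qquad n\to\infty,
\]
where
\[
C_*=\frac4{\sqrt{\rho_1\rho_2\rho_3\rho_4}}\,
\exp\Bigl(\frac{27}8\Bigl(\frac{\pi^2}6-\Li_2\bigl(\tfrac19\bigr)\Bigr)-2\gamma-\frac1{54}\Bigr).
\]
\end{theorem}

This is a special case of the following result.

\begin{theorem}[Arbitrary Masses]\label{thm:general}
Let $h_j\ge0$ for all $j$, and let $\lambda_i$ be the eigenvalues of $\Gamma$, with multiplicity.
\begin{itemize}
\item[(a)] As $E\uparrow0$,
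\begin{equation}\label{eq:count}
N(E)=\frac1\pi\sum_{\lambda_i>0}\sqrt{2\lambda_i\bigl|\log|E|\bigr|}+O(1).
\end{equation}
In particular, $H$ has infinitely many negative eigenvalues if and only if at least two triples have a virtual level.
\item[(b)] Assume (i) or (ii) of Lemma~\ref{lem:sign}. Let $\lambda$ be the positive eigenvalue of $\Gamma$, let $b$ be a corresponding unit eigenvector, and put $\alpha=b\cdot Ab$. Then there is $\theta\in\R$ such that
\begin{equation}\label{eq:law}
E_n=-\bigl(4+o(1)\bigr)\exp\Bigl(2\alpha-2\gamma-\frac1{8\lambda}-\frac{(\pi n+\theta)^2}{2\lambda}\Bigr).
\end{equation}
In particular, all but finitely many negative eigenvalues are simple.
\end{itemize}
\end{theorem}

\begin{remark}
Condition (ii) holds whenever three of the masses agree. For $m_1=m_2$ and $m_3=m_4$ it holds exactly when the larger mass is less than $7+4\sqrt3$ times the smaller one. Beyond this ratio $\Gamma$ has two positive eigenvalues. For $m_1=m_2=m_3$ and $\cR=\{1,2,3\}$ or $\cR=\{1,2\}$, the coefficient $1/(2\lambda)$ is the one predicted in \cite[(18) and (34)]{Ho}.
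\end{remark}

\begin{remark}
The following comparison is not used in any proof. The separable model of \cite{Ni} lies outside our hypotheses, but its resonance function has $\rho_j=2e^{-\gamma/2}$ in the units $\Lambda=1$ of that paper. This gives $\frac12\log C_*\approx2.285$. With $E_n=-\kappa_n^2$, the formula in Theorem~\ref{thm:equal} then suggests that $\sqrt{27(\log(1/\kappa_n)+2.285)}-\pi n$ is very nearly constant. The numerical values in \cite[Table III]{Ni} give $7.770$, $7.772$, $7.772$, $7.772$ for $n=10,20,40,80$.
\end{remark}

Our last result confirms, for repulsive forces, the second prediction of \cite{Ni}.

\begin{theorem}[Pair Repulsion]\label{thm:pair}
Let the masses be arbitrary and the $V_j$ short-range. For each of the six pairs let $P_{ik}\in L^\infty(\R^2)$ be nonnegative and not almost everywhere zero. Suppose that
\[
h_j'=-\Delta+V_j+\sum_{i<k,\ i,k\ne j}P_{ik}(r_i-r_k)\ge0\quad\text{on }L^2(\R^4)
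\]
for every $j$, with or without virtual levels. Then the negative spectral subspace of $H'=H+\sum_{i<k}P_{ik}(r_i-r_k)$ has finite dimension.
\end{theorem}

Theorem~\ref{thm:pair} is proved in Section~\ref{sec:pair}. We prove Theorem~\ref{thm:general} in three steps. \textbf{Step~1} compares $H$ with ordinary differential operators. \textbf{Step~2} produces an eigenvalue near each predicted value. \textbf{Step~3} uses the bounded remainder in \eqref{eq:count} to show that only finitely many eigenvalues have been missed. The first two steps are contained in the next two lemmas.

\begin{lemma}[Number of Bound States]\label{lem:count}
The negative spectrum of $H$ is discrete, and \eqref{eq:count} holds.
\end{lemma}

\begin{lemma}[Location of Bound States]\label{lem:locate}
In the setting of Theorem~\ref{thm:general}(b) there is a solution $f_0\not\equiv0$ of
\begin{equation}\label{eq:bessel}
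\bigl((t+\alpha)f'\bigr)'+\lambda f=0
\end{equation}
with the following property. If $\tau\to\infty$ through the zeros of $f_0$ and $\kappa=2e^{-\gamma-\tau}$, then $\dist(-\kappa^2,\spec H)=o(\kappa^2)$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:equal}]
Part (a) follows from Lemmas~\ref{lem:count} and~\ref{lem:sign}, since $\Gamma=0$ when $|\cR|\le1$.

For (b), put $s=2\sqrt{\lambda(t+\alpha)}$. This turns \eqref{eq:bessel} into Bessel's equation of order zero. By McMahon's expansion \cite[\S15.53]{Wa}, the large zeros of a nontrivial real solution are $s_n=\pi n+\theta+(8\pi n)^{-1}+O(n^{-2})$ for some $\theta$. Hence the large zeros of $f_0$ are
\[
\tau_n=\frac{(\pi n+\theta)^2+1/4}{4\lambda}-\alpha+o(1).
\]
By Lemma~\ref{lem:locate} there are eigenvalues $\widetilde E_n=-(4+o(1))e^{-2\gamma-2\tau_n}$. They are distinct for large $n$, because $\tau_{n+1}-\tau_n\to\infty$. The number of them below $E$ is $\pi^{-1}\sqrt{2\lambda|\log|E||}+O(1)$. By \eqref{eq:count}, the number of remaining eigenvalues below $E$, counted with multiplicity, stays bounded as $E\uparrow0$. Thus there are finitely many remaining eigenvalues, and $E_n=\widetilde E_{n+n_0}$ for a fixed integer $n_0$ and all large $n$. Replacing $\theta$ by $\theta+\pi n_0$ gives \eqref{eq:law}.

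For equal masses and $|\cR|=4$, condition (ii) holds and $\sigma_{jk}=8/9$. Therefore $\Gamma_{jk}=9/4$ for $j\neq k$, $\lambda=27/4$ and $b=\frac12(1,1,1,1)$. Finally,
\[
2\alpha=-\tfrac12\sum_j\log\rho_j+\tfrac{27}8\bigl(\pi^2/6-\Li_2(1/9)\bigr),
\]
which gives the value of $C_*$.
\end{proof}

\section{Adiabatic Reduction in the Hyperradius}\label{sec:adiabatic}
Write $x=e^t\omega$ with $\omega\in S^5$, and associate with $\psi\in H^1_\loc(\R^6)$ the function
\[
w(t,\omega)=e^{2t}\psi(e^t\omega).
\]
A dot denotes $\partial_t$. In this section and the next we divide the measures on $\R^6$ and $S^5$ by $4\pi^3$. The symbols $\scp\cdot\cdot$ and $\|\cdot\|$ without subscript refer to the resulting space $L^2(S^5)$. Let $\omega_j$ be the projection of $\omega$ onto $Y_j^\perp$, and put
\[
U_j=e^{2t}V_j(e^t\omega_j),\qquad
a_t[w]=\|\nabla_\omega w\|^2+4\|w\|^2+\sum_{j=1}^4\scp w{U_jw}.
\]
If $\psi$ is compactly supported away from the origin, then
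\begin{equation}\label{eq:cyl}
Q[\psi]=\int\bigl(\|\dot w\|^2+a_t[w]\bigr)dt,\qquad\|\psi\|_{\R^6}^2=\int e^{2t}\|w\|^2dt.
\end{equation}
For $j\in\cR$ put
\[
W_j=e^{2t}\varphi_j(e^t\omega_j),\qquad F_j=\sum_{k\ne j}U_kW_j.
\]
Throughout, $t$ is large and $\eps=e^{-\delta t}$.

\subsection{The Resonance Functions on a Sphere}
Fix $j$. As coordinates on $S^5$ we use $z=\omega_j$, which ranges over the unit ball $B\subset\R^4$, and the polar angle $\phi$ in $Y_j$. The unnormalized surface measure is exactly $dz\,d\phi$, and
\begin{equation}\label{eq:metric}
|\nabla_\omega w|^2=|\nabla_zw|^2-|z\cdot\nabla_zw|^2+(1-|z|^2)^{-1}|\partial_\phi w|^2.
\end{equation}
The circles $\{\omega_j=0\}$ are pairwise disjoint by \eqref{eq:sigma}. The functions $U_j$, $W_j$ and $\dot W_j=DW_j$ depend only on $z$, and we also regard them as functions on all of $\R^4$.

Let $Z$ stand for $U_j$ or $\dot W_j$. Substituting $x=e^tz$ and using Lemma~\ref{lem:res}, we obtain
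\begin{gather}
\|Z\|_{L^{4/3}(B)}+\bigl\|W_j-|z|^{-2}\bigr\|_{L^{4/3}(B)}+\int_B|z||Z|W_j\,dz\le C\eps,\label{eq:el1}\\
\int_B|Z|W_j\,dz+\|\dot W_j\|_{L^2(\R^4)}+\|W_j\|_{L^{4/3}(B)}\le C,\label{eq:el2}\\
\int_BW_j^2\,dz=2\pi^2(t-\log\rho_j)+O(\eps),\qquad\int_BU_jW_j\,dz=-4\pi^2+O(\eps).\label{eq:el3}
\end{gather}
Outside any fixed neighborhood of $z=0$ we also have, pointwise,
\begin{equation}\label{eq:el4}
|Z|+\bigl|W_j-|z|^{-2}\bigr|\le C\eps.
\end{equation}
For $j\notin\cR$ only the bounds on $U_j$ alone are meant. By \eqref{eq:sigma} and \eqref{eq:el4}, for $j\neq k$,
\begin{equation}\label{eq:el5}
W_j=\sigma_{jk}^{-1}+O(|\omega_k|+\eps)\quad\text{near the circle }\{\omega_k=0\}.
\end{equation}

\begin{lemma}[Matrix Elements]\label{lem:matrix}
For $j,k\in\cR$,
\[
\scp{W_j}{W_k}=t\delta_{jk}+A_{jk}+O(\eps),\qquad\scp{F_j}{W_k}=-\Gamma_{jk}+O(t\eps).
\]
If $j\ne k$, then $\scp{\dot W_j}{W_k}=O(\eps)$.
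\end{lemma}
\begin{proof}
The formula for $\|W_j\|^2$ is \eqref{eq:el3}. For $j\ne k$, split the sphere into fixed disjoint neighborhoods of the circles and the rest. Then \eqref{eq:el1} and \eqref{eq:el4} give $\scp{\dot W_j}{W_k}=O(\eps)$ and
\[
\scp{W_j}{W_k}=\scp{|\omega_j|^{-2}}{|\omega_k|^{-2}}+O(\eps).
\]
The last inner product equals $A_{jk}$ by Appendix~\ref{app:int}.

Next consider $\scp{U_lW_j}{W_k}$ with $l\ne j$. The region away from the $l$-th circle contributes $O(t\eps)$. If $l\ne k$, then $W_jW_k$ is bounded near this circle, and its neighborhood contributes $O(\eps)$. If $l=k$, then by \eqref{eq:el1}--\eqref{eq:el5} the neighborhood contributes
\[
(4\pi^3)^{-1}\cdot2\pi\cdot(-4\pi^2)\,\sigma_{jk}^{-1}+O(\eps)=-\Gamma_{jk}+O(\eps).\qedhere
\]
\end{proof}

\subsection{A Gap for the Angular Form}
The factor $t^{-1}$ in the next lemma is what makes the adiabatic reduction accurate enough for our purpose.

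\begin{lemma}[Angular Gap]\label{lem:gap}
There are $c,C>0$ such that, for large $t$ and every $w\in H^1(S^5)$ orthogonal to all $W_j$, $j\in\cR$,
\[
a_t[w]\ge c\|w\|^2,\qquad
\sum_{j\in\cR}\bigl(|\scp{\dot W_j}w|+|\scp{F_j}w|\bigr)\le Ct^{-1}a_t[w]^{1/2}.
\]
\end{lemma}
\begin{proof}
\textbf{Step 1: Localization.} Let $d\le1/2$ be so small that the tubes $\{|\omega_j|\le2d\}$ are disjoint, and let $\eta>0$. We choose Lipschitz functions with $\sum_{i=0}^4\chi_i^2=1$ as follows. On the $j$-th tube, $\chi_j=\cos\vartheta$ and $\chi_0=\sin\vartheta$. Here $\vartheta$ vanishes for $|\omega_j|\le d_0$, equals $\pi/2$ for $|\omega_j|\ge d$, and is linear in $\log|\omega_j|$ in between. Outside this tube $\chi_j=0$. For small $d_0=d_0(d,\eta)$ we have
\begin{equation}\label{eq:partition}
\sum_i|\nabla\chi_i|^2\le\eta\sum_j|\omega_j|^{-2}\,1_{\{d_0<|\omega_j|<d\}}.
\end{equation}

Put $w_i=\chi_iw$. For $j\in\cR$ and almost every $\phi$, extend $w_j(\cdot,\phi)$ by zero to $\R^4$ and write
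\[
w_j(\cdot,\phi)=\beta_j(\phi)W_j+\zeta_j(\cdot,\phi),\qquad\zeta_j(\cdot,\phi)\perp W_j\ \text{ in }\dot H^1(\R^4).
\]
For $j\notin\cR$ put $\beta_j=0$ and $\zeta_j=w_j$. Define
\[
[w]^2=\|w_0\|_{H^1(S^5)}^2+\sum_{j=1}^4\int_{S^1}\int_{\R^4}\bigl(|\nabla_z\zeta_j|^2+|\partial_\phi w_j|^2\bigr)dz\,d\phi.
\]

Fix $j$ and $\phi$. For $|z|>d$ we have $\zeta_j=-\beta_jW_j$. Hardy's inequality $\||z|^{-1}\zeta_j\|_2\le\|\nabla\zeta_j\|_2$ therefore gives, for large $t$ and with $C$ independent of $d$,
\[
|\beta_j|\le Cd\,\|\nabla\zeta_j\|_2,\qquad
\|Dw_j\|_2\le C|\beta_j|+3d\,\|\nabla\zeta_j\|_2\le Cd\,\|\nabla\zeta_j\|_2.
\]
Integration by parts shows that $\int(|z\cdot\nabla w_j|^2-4w_j^2)\,dz=\|Dw_j\|_2^2$. Lemma~\ref{lem:res} and scaling give
\[
\int\bigl(|\nabla_zw_j|^2+U_jw_j^2\bigr)dz\ge c\|\nabla\zeta_j\|_2^2.
\]
We now fix $d$ so small that $\|Dw_j\|_2^2$ is at most half of the right-hand side.

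For $k\ne j$ the potential $U_k$ is $O(\eps)$ on the support of $w_j$, and $\|w_j\|^2\le Ct[w]^2$. All $U_k$ are $O(\eps)$ on the support of $w_0$. Hence \eqref{eq:metric} yields $\sum_ia_t[w_i]\ge c[w]^2$ for large $t$, with $c$ independent of $\eta$. By \eqref{eq:partition} and Hardy's inequality for $w_0$ and $\zeta_j$, the IMS localization error is at most
\[
C\eta[w]^2+C_{d_0}\sum_j\|\beta_j\|_{L^2(S^1)}^2.
\]
Fixing $\eta$ small, we arrive at
\begin{equation}\label{eq:garding}
a_t[w]\ge c[w]^2-C\sum_j\|\beta_j\|_{L^2(S^1)}^2.
\end{equation}

\textbf{Step 2: The orthogonality conditions.} For $j\in\cR$ let $\mu_j(\phi)=\int\chi_jW_jw_j\,dz$. By \eqref{eq:el2}, \eqref{eq:el3} and the Sobolev embedding $\dot H^1\subset L^4$,
\[
\mu_j=M_j\beta_j+O(\|\nabla\zeta_j\|_2),\qquad M_j=\int\chi_jW_j^2\,dz\asymp t.
\]
The Cauchy--Schwarz inequality gives $\|\mu_j'\|_{L^2(S^1)}\le Ct^{1/2}[w]$. Since $w\perp W_j$, we also have
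\[
\Bigl|\int\mu_j\,d\phi\Bigr|=4\pi^3\bigl|\scp{(1-\chi_j^2)W_j}w\bigr|\le C\|w\|_{L^1(S^5)}\le C[w].
\]
Together with the Poincar\'e inequality on $S^1$, this shows that
\begin{equation}\label{eq:beta}
\Bigl|\int\beta_j\,d\phi\Bigr|\le Ct^{-1}[w],\qquad\|\beta_j\|_{L^2(S^1)}\le Ct^{-1/2}[w].
\end{equation}
Consequently $\|w\|\le C[w]$, and \eqref{eq:garding} gives $a_t[w]\ge c[w]^2$ for large $t$. This proves the first inequality.

\textbf{Step 3: The coupling terms.} It remains to bound $\scp{ZG}w$, where either $Z=\dot W_k$ and $G=1$, or $Z=U_k$ and $G=W_j$ with $j\ne k$. We decompose
\[
w=(1-\chi_k^2)w+\chi_k\zeta_k+\chi_k\beta_kW_k,
\]
where the last term is absent if $k\notin\cR$. The first term contributes $O(\eps t^{1/2})[w]$ by \eqref{eq:el4}. The second contributes $O(\eps)[w]$ by \eqref{eq:el1} and the Sobolev inequality. On the $k$-th tube, $\chi_kG$ is a constant plus $O(|z|+\eps)$. Hence, by \eqref{eq:el1} and \eqref{eq:el2}, the third term contributes at most
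\[
C\Bigl|\int\beta_k\,d\phi\Bigr|+C\eps\|\beta_k\|_{L^2(S^1)}.
\]
Now \eqref{eq:beta} gives $|\scp{ZG}w|\le Ct^{-1}[w]$.
\end{proof}

\subsection{The Reduced Form}
Let $T$ be large and $\cB=\{|x|<e^T\}$. For $t\ge T$ we decompose
\[
w(t)=\sum_{j\in\cR}u_j(t)W_j(t)+v(t),\qquad v(t)\perp W_j(t)\ \text{ for all }j\in\cR.
\]
The map $t\mapsto W_j(t)$ is $C^1$ in $L^2(S^5)$ and locally bounded in $H^1(S^5)$. Its Gram matrix is invertible by Lemma~\ref{lem:matrix}. Hence $u=(u_j)$ and $v$ are locally $H^1$. Moreover,
\begin{equation}\label{eq:norm}
\|w\|^2=u\cdot\bigl(t+A+O(\eps)\bigr)u+\|v\|^2.
\end{equation}
We introduce the densities
\[
\fn_\psi^2=t|u'|^2+|u|^2+\|\dot v\|^2+a_t[v],\qquad\fm_\psi^2=\fn_\psi^2+\|w\|^2.
\]
For a Lipschitz function $\xi$ of $t$, Lemma~\ref{lem:gap} and \eqref{eq:el2} give
\begin{equation}\label{eq:dens}
\|\dot w\|+t^{-1/2}\|w\|\le C\fn_\psi,\qquad\fn_{\xi\psi}\le|\xi|\fn_\psi+C|\xi'|\|w\|.
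\end{equation}
Let $\cD$ be the space of compactly supported functions in $H^1(\R^6)$. Quantities with a tilde belong to a second function $\tilde\psi$. Constants do not depend on $T$ unless we indicate this or have fixed $T$.

\begin{lemma}[Reduced Form]\label{lem:reduced}
There is a bounded symmetric form $\Qin$ on $H^1(\cB)$, with
\begin{equation}\label{eq:in}
\Qin[\psi]\ge\tfrac12\|\psi\|_{H^1(\cB)}^2-C_T\|\psi\|_{L^2(\cB)}^2,
\end{equation}
such that for $\psi\in H^1_\loc$ and $\tilde\psi\in\cD$,
\begin{equation}\label{eq:reduced}
Q(\psi,\tilde\psi)=\Qin(\psi,\tilde\psi)+\int_T^\infty\Bigl(u'\cdot(t+A)\tilde u'-u\cdot\Gamma\tilde u+\scp{\dot v}{\dot{\tilde v}}+a_t(v,\tilde v)+R\Bigr)dt.
\end{equation}
Here $R(t)$ is a symmetric bilinear expression in the values of $(u,u',v)$ and $(\tilde u,\tilde u',\tilde v)$ at $t$. With $|u|_1=|u|+|u'|$, it satisfies
\begin{equation}\label{eq:R}
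|R|\le Ct^{-1}\bigl(|u|_1a_t[\tilde v]^{1/2}+|\tilde u|_1a_t[v]^{1/2}\bigr)+Ct\eps|u|_1|\tilde u|_1.
\end{equation}
\end{lemma}
\begin{proof}
The part of $Q$ outside $\cB$ equals
\[
2\scp{w(T)}{\tilde w(T)}+\int_T^\infty\bigl(\scp{\dot w}{\dot{\tilde w}}+a_t(w,\tilde w)\bigr)dt.
\]
The equation $h_j\varphi_j=0$ says that, in the sense of distributions in $t$,
\[
\scp{\dot W_j}{\dot{\tilde w}}+a_t(W_j,\tilde w)=\frac d{dt}\scp{\dot W_j}{\tilde w}+\scp{F_j}{\tilde w}.
\]
So for $w=u_jW_j$ the integrand above equals
\[
u_j'\bigl(\scp{W_j}{\dot{\tilde w}}-\scp{\dot W_j}{\tilde w}\bigr)+u_j\scp{F_j}{\tilde w}+\frac d{dt}\bigl(u_j\scp{\dot W_j}{\tilde w}\bigr).
\]
The total derivative gives a boundary term at $T$. For $\tilde w=\tilde v$, differentiating $\scp{W_j}{\tilde v}=0$ turns the other terms into
\[
-2u_j'\scp{\dot W_j}{\tilde v}+u_j\scp{F_j}{\tilde v},
\]
which is estimated by Lemma~\ref{lem:gap}. For $\tilde w=\tilde u_kW_k$ they become
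\[
u_j'\tilde u_k'\scp{W_j}{W_k}+u_j'\tilde u_k\bigl(\scp{W_j}{\dot W_k}-\scp{\dot W_j}{W_k}\bigr)+u_j\tilde u_k\scp{F_j}{W_k}.
\]
The bracket vanishes for $j=k$, and Lemma~\ref{lem:matrix} applies.

We collect the integral over $\cB$ and all boundary terms in $\Qin$. Since $Q$ is symmetric, we may symmetrize $\Qin$ and $R$. The boundary terms are $O(\|w(T)\|\|\tilde w(T)\|)$, the trace map into $L^2(\partial\cB)$ is compact, and the potentials are infinitesimally form bounded on $H^1(\cB)$. This gives \eqref{eq:in}.
\end{proof}

The integrand in \eqref{eq:reduced} is bounded in absolute value by $C\fn_\psi\fn_{\tilde\psi}$. For $\psi=\tilde\psi$ it is at least $c\fn_\psi^2-C|u|^2$. By density, \eqref{eq:reduced} therefore holds on $H^1(\R^6)$. If $\psi\in H^1(\R^6)$ vanishes on $\cB$, it also follows that
\begin{equation}\label{eq:energy}
\int_T^\infty\fm_\psi^2\,dt\le CQ[\psi]+C'\int_T^\infty\|w\|^2\,dt.
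\end{equation}

\subsection{Counting the Eigenvalues}
Let $Q_\kappa$ be the form of $H+\kappa^2$.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
The number $N(-\kappa^2)$ is the negative index of $Q_\kappa$. For $u$ with $u(T)=0$ let
\[
q^\pm[u]=\int_T^\infty\Bigl((t\pm C)\bigl(|u'|^2+\kappa^2e^{2t}|u|^2\bigr)-u\cdot\Gamma u\pm Ct^{-2}|u|^2\Bigr)dt.
\]
By \eqref{eq:in} and Rellich's theorem, $\Qin\ge0$ and $u(T)=0$ on a subspace of $H^1(\R^6)$ whose codimension is finite and independent of $\kappa$. By \eqref{eq:R} we have $|R|\le a_t[v]+Ct^{-2}|u|_1^2$ for $\psi=\tilde\psi$. Together with \eqref{eq:norm}, this gives $Q_\kappa[\psi]\ge q^-[u]$ on that subspace, if $C$ is large. Conversely, $Q_\kappa[\sum u_j\varphi_j]\le q^+[u]$ for compactly supported $u$ with $u(T)=0$. Thus $N(-\kappa^2)$ lies between the negative index of $q^+$ and that of $q^-$ plus a constant.

In an eigenbasis of $\Gamma$ both forms split into scalar forms. Consider the one belonging to an eigenvalue $\lambda$. If $\lambda\le0$, we use $u(t)^2\le\log(t/T)\int_T^\infty s\,u'(s)^2ds$ to obtain
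\[
\int_T^\infty t^{-2}u^2\,dt\le T^{-1}\int_T^\infty t\,u'^2\,dt.
\]
So the scalar forms are nonnegative when $T$ is large. We fix such a $T$.

Let $\lambda>0$ and $X=\log(1/\kappa)$. For $t\ge X$ the integrand of $q^-$ is nonnegative, and imposing $u(X)=0$ changes the index by at most one. For $t\le X-2\log X$ we have $(t+C)\kappa^2e^{2t}\le t^{-2}$. It therefore suffices to find the index of
\[
\int_T^{X'}\bigl((t\pm C)u'^2-(\lambda+O(t^{-2}))u^2\bigr)dt
\]
with Dirichlet conditions, where $X'=X$ or $X'=X-2\log X$. The substitution $s=2\sqrt{t\pm C}$, $u=s^{-1/2}y$ turns this form into
\[
\tfrac12\int\bigl(y_s^2-(\lambda+O(s^{-2}))y^2\bigr)ds.
\]
The Pr\"ufer angle of the corresponding equation has derivative $\sqrt\lambda+O(s^{-2})$. By Sturm's oscillation theorem the index is $\frac2\pi\sqrt{\lambda X}+O(1)$ in both cases. Summing over the positive eigenvalues proves \eqref{eq:count}. In particular, $N(E)<\infty$ for every $E<0$.
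\end{proof}

\begin{remark}[Bosons]
Suppose that in Theorem~\ref{thm:equal} the operator $H$ commutes with all permutations of the particles. If $\psi$ is orthogonal to the symmetric functions, then $\sum_ju_j=0$. On such vectors $\Gamma=-9/4$, so $q^-\ge0$. Hence all but finitely many bound states are symmetric, and Theorem~\ref{thm:equal} also holds on the bosonic subspace, with $\theta$ shifted by a multiple of $\pi$.
\end{remark}

\section{Locating the Eigenvalues}\label{sec:locate}
In this section we prove Lemma~\ref{lem:locate}. Thus $\Gamma b=\lambda b$ with $\lambda>0$, and $\Gamma$ is negative definite on $b^\perp$. Put
\[
\Phi(x)=\sum_{j\in\cR}b_j\varphi_j(x_j).
\]
For a scalar function $f(t)$ we write $\fn_f=\fn_{f\Phi}=(tf'^2+f^2)^{1/2}$. Let $\mathcal J$ be the two-dimensional space of solutions of \eqref{eq:bessel}. By the asymptotics of $J_0$ and $Y_0$,
\begin{equation}\label{eq:size}
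\fn_y\asymp t^{-1/4}\qquad\text{for every }y\in\mathcal J\setminus\{0\}.
\end{equation}

\subsection{An Oscillating Solution at Zero Energy}
\begin{lemma}[Zero-Energy Solution]\label{lem:zero}
There are $\psi_0\in H^1_\loc(\R^6)$ and $f_0\in\mathcal J\setminus\{0\}$ such that $H\psi_0=0$ weakly and
\begin{equation}\label{eq:zero}
\int_S^{S+1}\fm_{\psi_0-f_0\Phi}^2\,dt=O(S^{-1}),\qquad S\to\infty.
\end{equation}
\end{lemma}
\begin{proof}
For $\psi\in H^1_\loc$ let $f=b\cdot u$ on $[T,\infty)$, and continue $f$ by the constant $f(T)$ to $t<T$. Then $\psi=f\Phi+g$, where the coefficient $u_g$ of $g$ is orthogonal to $b$ on $[T,\infty)$. Let $\cK$ be the Hilbert space of all such $g$ with
\[
\|g\|_\cK^2=\|g\|_{H^1(\cB)}^2+\int_T^\infty\fn_g^2\,dt<\infty.
\]
By \eqref{eq:dens}, compactly supported functions are dense in $\cK$. We extend $Q$ by formula \eqref{eq:reduced}. Since $\Gamma<0$ on $b^\perp$, and since $tb$ and $\Gamma b$ are orthogonal to $u_g$ and $u_g'$, we have for large $T$
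\begin{gather}
Q[g]\ge\Qin[g]+c\int_T^\infty\fn_g^2\,dt,\label{eq:gg}\\
\bigl|Q(f\Phi,g)-f(T)\Qin(\Phi,g)\bigr|\le C\int_T^\infty t^{-1}\fn_f\fn_g\,dt.\label{eq:fg}
\end{gather}

By \eqref{eq:in} there is a closed subspace $\cK_0\subset\cK$ of finite codimension $\ell$, defined by conditions on $g|_\cB$ only, on which
\[
\Qin(\Phi,g)=0\quad\text{and}\quad\Qin[g]\ge\tfrac14\|g\|_{H^1(\cB)}^2.
\]
Thus $Q$ is coercive on $\cK_0$, with a constant independent of $T$. Choose a complement $\mathcal F$ of $\cK_0$ in $\cK$, and let
\[
\cD_0=\{\tilde f\Phi+\tilde g\in\cD:\tilde f(T)=0,\ \tilde g\in\cK_0\}.
\]
The quotient $\cD/\cD_0$ has dimension $\ell+1$. The class of a function is given by $\tilde f(T)$ and the $\mathcal F$-component of $\tilde g$, so it depends only on the restriction of the function to $\cB$.

\textbf{Step 1: Solving all but finitely many equations.} Given $(f_0,e)\in\mathcal J\times\mathcal F$, we construct
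\[
\psi=f\Phi+g,\qquad f=f_0+f_1,\qquad g=e+g_1,\qquad g_1\in\cK_0,
\]
such that $Q(\psi,\cdot)$ vanishes on $\cK_0$ and on $\cD_0$. Let $\|f\|_*=\|t^{-1}\fn_f\|_{L^2(T,\infty)}$. This norm is finite for $f_0$ by \eqref{eq:size}. Suppose that $\|f_1\|_*<\infty$. By \eqref{eq:fg} and coercivity, the equation $Q(\psi,\cdot)=0$ on $\cK_0$ determines $g_1$. The map $f_1\mapsto g_1$ is affine, and its linear part has norm at most $C$.

The remaining equations are $Q(\psi,\tilde f\Phi)=0$ for compactly supported $\tilde f$ with $\tilde f(T)=0$. By Lemma~\ref{lem:reduced} they take the form
\begin{equation}\label{eq:f1}
\int_T^\infty\bigl((t+\alpha)f_1'\tilde f'-\lambda f_1\tilde f\bigr)dt=\int_T^\infty\bigl(p\tilde f+t^{1/2}q\tilde f'\bigr)dt.
\end{equation}
Here $p$ and $q$ are linear in $(f,g)$, and $s=|p|+|q|$ satisfies $s\le C(t^{-1}\fn_g+t\eps\fn_f)$. In particular,
\begin{equation}\label{eq:s}
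\|ts\|_{L^2(T,\infty)}\le C(\|g\|_\cK+\|f\|_*).
\end{equation}

For given $p,q$ we solve \eqref{eq:f1} by variation of constants. Choose $y_1,y_2\in\mathcal J$, independent of $T$, with $(t+\alpha)(y_1'y_2-y_2'y_1)=1$, and set
\[
I_i(t)=-\int_t^\infty\bigl(y_ip+t'^{\,1/2}y_i'q\bigr)dt',\qquad f_1=y_2I_1-y_1I_2.
\]
Differentiation gives
\[
(t+\alpha)f_1'-t^{1/2}q=(t+\alpha)(y_2'I_1-y_1'I_2),
\]
and the derivative of the right-hand side is $-\lambda f_1-p$. This is \eqref{eq:f1}. By \eqref{eq:size} and the Cauchy--Schwarz inequality, $|I_i|\le Ct^{-3/4}\|ts\|_2$. Hence
\begin{equation}\label{eq:f1bound}
|f_1|\le Ct^{-1}\|ts\|_2,\qquad\fn_{f_1}\le C\bigl(s+t^{-1}\|ts\|_2\bigr),
\end{equation}
and so $\|f_1\|_*\le CT^{-3/2}\|ts\|_2$. In view of \eqref{eq:s}, the affine map $f_1\mapsto g_1\mapsto(p,q)\mapsto f_1$ is a contraction for large $T$. We fix such a $T$. The fixed point defines $\psi=\psi(f_0,e)$, linearly in $(f_0,e)$. By \eqref{eq:f1bound}, both $\fn_{f_1}$ and $\fn_g$ belong to $L^2(T,\infty)$.

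\textbf{Step 2: The remaining equations.} The formula $\Lambda(f_0,e)=Q(\psi(f_0,e),\cdot)$ defines a linear map
\[
\Lambda:\mathcal J\times\mathcal F\to(\cD/\cD_0)^*
\]
from a space of dimension $\ell+2$ to one of dimension $\ell+1$. We need an element of its kernel with $f_0\ne0$. Let $\mathcal Z=\{e:\Lambda(0,e)=0\}$.

Take $e\in\mathcal Z$. Then $\zeta=\psi(0,e)$ solves $H\zeta=0$, and $\fn_\zeta\in L^2$. For $S>T$ let $\xi_S(t)$ be zero for $t\le S$, one for $t\ge2S$, and linear in between. The class $[\zeta]$ of $(1-\xi_S)\zeta$ in $\cD/\cD_0$ does not depend on $S$, and it determines $e$. Let $\psi$ be any of the functions from Step~1. Since $Q(\zeta,(1-\xi_S)\psi)=0$,
\[
Q\bigl(\psi,(1-\xi_S)\zeta\bigr)=-\int_S^{2S}\xi_S'\bigl(\scp{\dot w_\psi}{w_\zeta}-\scp{w_\psi}{\dot w_\zeta}\bigr)dt.
\]
By \eqref{eq:dens} and \eqref{eq:size}, the right-hand side is at most
\[
CS^{-1/2}\|\fn_\psi\|_{L^2(S,2S)}\|\fn_\zeta\|_{L^2(S,2S)}=O(S^{-1/4})
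\]
in absolute value. The left-hand side does not depend on $S$, so it vanishes.

Thus the range of $\Lambda$ annihilates the classes $[\zeta]$, which form a space of dimension $\dim\mathcal Z$. It follows that $\operatorname{rank}\Lambda\le\ell+1-\dim\mathcal Z$, and therefore $\dim\ker\Lambda>\dim\mathcal Z$. So $\ker\Lambda$ contains a pair with $f_0\ne0$. Let $\psi_0=f\Phi+g$ be the corresponding solution.

\textbf{Step 3: Decay of the remainder.} Put $G(S)=\int_S^\infty\fn_g^2\,dt$ and $\xi=\xi_S$. Since $\xi^2g\in\cK_0$, we have $Q(g,\xi^2g)=-Q(f\Phi,\xi^2g)$. The IMS formula and \eqref{eq:gg}, \eqref{eq:fg}, \eqref{eq:dens} give
\begin{align*}
c\|\fn_{\xi g}\|_2^2\le Q[\xi g]&=-Q(f\Phi,\xi^2g)+\int\xi'^2\|w_g\|^2dt\\
&\le C\|t^{-1}\fn_f\|_{L^2(S,\infty)}\|\fn_{\xi g}\|_2+CS^{-1}G(S).
\end{align*}
As $\|t^{-1}\fn_f\|_{L^2(S,\infty)}=O(S^{-3/4})$, we get
\[
G(2S)\le CS^{-3/2}+CS^{-1}G(S).
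\]
Applying this twice gives $G(S)=O(S^{-3/2})$. Consequently
\[
|u_g(S)|^2\le2\int_S^\infty|u_g||u_g'|\,dt\le CS^{-1/2}G(S)=O(S^{-2}).
\]
Finally, $\fm_{f_1\Phi+g}^2\le C(\fn_{f_1}^2+tf_1^2+\fn_g^2+t|u_g|^2)$. The bounds just obtained and \eqref{eq:f1bound} now give \eqref{eq:zero}.
\end{proof}

\subsection{The Test Function}
Near a zero of $f_0$ we join $\psi_0$ to the decaying solution of the free equation in the plane, which is the modified Bessel function $K_0$.

\begin{proof}[Proof of Lemma~\ref{lem:locate}]
Take $\psi_0$ and $f_0$ from Lemma~\ref{lem:zero}. Let $\tau$ be a large zero of $f_0$, and let $\kappa=2e^{-\gamma-\tau}$. Fix $L\ge1$. Constants $C$ do not depend on $L$ or $\tau$, and $o(\cdot)$ refers to $\tau\to\infty$ with $L$ fixed.

\textbf{Step 1: Construction.} The function $K(t)=K_0(\kappa e^t)$ satisfies $K''=\kappa^2e^{2t}K$. From $K_0(s)=-\log(s/2)-\gamma+O(s^2\log s)$ and the corresponding expansion of $K_0'$ we obtain
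\[
|K-(\tau-t)|+|K'+1|\le C(1+\tau-t)e^{2(t-\tau)}\qquad(t\le\tau).
\]
Put $\hat\psi=-\psi_0/f_0'(\tau)$ and $\hat f=-f_0/f_0'(\tau)$. By \eqref{eq:size} we have $|f_0'(\tau)|\asymp\tau^{-3/4}$, and $|\hat f(t)|\le C|\tau-t|$ for $\tau/2\le t\le\tau$. By \eqref{eq:bessel}, $\hat f-(\tau-t)\to0$ in $C^1$ on $|t-\tau|\le L+1$. By \eqref{eq:zero},
\begin{equation}\label{eq:hat}
\int_S^{S+1}\fm_{\hat\psi-\hat f\Phi}^2\,dt\le C\tau^{1/2}\qquad(S\ge\tau/2).
\end{equation}
For $i=0,1$ let $\xi_i(t)=\min\{1,(\tau-L+i-t)_+\}$, and define
\[
\psi=\xi_1\hat\psi+(1-\xi_1)K\Phi\in H^1(\R^6).
\]
The region $\tau\le t\le\tau+1$ alone gives
\begin{equation}\label{eq:lower}
\kappa\|\psi\|_{\R^6}\ge c\,\tau^{1/2}.
\end{equation}

\textbf{Step 2: The resolvent.} Let $\eta=\min\{1,\kappa^{-2}\dist(-\kappa^2,\spec H)\}$. We may assume $\eta>0$. Put
\[
\tilde\psi=(H+\kappa^2)^{-1}\psi,\qquad Y=\frac{\|\psi\|_{\R^6}}{\eta\kappa}.
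\]
Then $\kappa\|\tilde\psi\|_{\R^6}\le Y$ and $\|\psi\|_{\R^6}\|\tilde\psi\|_{\R^6}\le Y^2$. The function $\psi_2=(1-\xi_0)\tilde\psi$ is supported in $t\ge\tau-L-1$, and
\[
\int_{\tau-L-1}^\infty\|\tilde w\|^2dt\le Ce^{2L}Y^2.
\]
The IMS formula gives
\[
Q_\kappa[\psi_2]=\scp\psi{(1-\xi_0)^2\tilde\psi}_{\R^6}+\int\xi_0'^2\|\tilde w\|^2dt\le Ce^{2L}Y^2.
\]
So by \eqref{eq:energy},
\begin{equation}\label{eq:psi2}
\|\fm_{\psi_2}\|_2\le Ce^LY.
\end{equation}

\textbf{Step 3: The error.} On the support of $\xi_0$ we have $\psi=\hat\psi$, and $H\hat\psi=0$. Therefore
\begin{equation}\label{eq:three}
\|\psi\|_{\R^6}^2=Q_\kappa(\psi,\tilde\psi)=\kappa^2\scp{\hat\psi}{\xi_0\tilde\psi}_{\R^6}+Q_\kappa\bigl(\xi_1(\hat\psi-K\Phi),\psi_2\bigr)+Q_\kappa(K\Phi,\psi_2).
\end{equation}
We show that each of the three terms is at most $(CLe^{-L}+o(1))\tau^{1/2}Y$ in absolute value.

For the first term, \eqref{eq:hat} and the bound on $\hat f$ give
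\[
\kappa^2\|\hat\psi\|_{L^2(t<\tau-L)}^2\le C\tau\int_{\tau/2}^{\tau-L}(\tau-t)^2e^{2(t-\tau)}dt+o(\tau)\le\bigl(CL^2e^{-2L}+o(1)\bigr)\tau.
\]
Here the region $t<\tau/2$ contributes only $e^{-\tau}$ times a power of $\tau$. The Cauchy--Schwarz inequality gives the claimed bound.

The second term involves only the interval $I=[\tau-L-1,\tau-L+1]$, on which $\kappa e^t\le C$. By Step~1,
\[
\|\fm_{\xi_1(\hat\psi-K\Phi)}\|_{L^2(I)}\le\bigl(CLe^{-2L}+o(1)\bigr)\tau^{1/2}.
\]
The claimed bound follows from \eqref{eq:reduced} and \eqref{eq:psi2}.

For the third term, let $u_2$ be the coefficient of $\psi_2$ and $f_2=b\cdot u_2$. Note that $|u_2|_1\le Ct^{-1/2}\fm_{\psi_2}$. In \eqref{eq:reduced} and \eqref{eq:norm}, the terms carrying a factor $t$ combine to
\[
\int t\bigl(K'f_2'+\kappa^2e^{2t}Kf_2\bigr)dt=-\int K'f_2\,dt.
\]
This expression and all remaining terms are bounded by
\[
C\int_{\tau-L-1}^\infty t^{-1/2}\bigl(K+|K'|+\kappa^2e^{2t}K\bigr)\fm_{\psi_2}\,dt\le C_L\tau^{-1/2}Y.
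\]

Inserting the three bounds into \eqref{eq:three} and using \eqref{eq:lower}, we obtain
\[
\|\psi\|_{\R^6}^2\le\bigl(CLe^{-L}+o(1)\bigr)\eta^{-1}\|\psi\|_{\R^6}^2.
\]
Hence $\limsup_{\tau\to\infty}\eta\le CLe^{-L}$. Since $L$ is arbitrary, $\eta\to0$.
\end{proof}

\section{Repulsive Pair Forces}\label{sec:pair}
Pair repulsion improves the decay of the three-body zero-energy solutions by a power of the logarithm. We show that this gain suffices for the localization method of \cite{VZ,BBV}. All measures are now unnormalized.

Fix a triple $j$, and let $P$ be the sum of its three pair potentials. Consider the Hilbert space of $f\in\dot H^1(\R^4)$ with finite squared norm $\int(|\nabla f|^2+Pf^2)$. Compactly supported functions are dense in it, and the form of $h_j'$ is the identity plus a compact operator. Its kernel $\mathcal N_j$ therefore has finite dimension, and $h_j'$ is coercive on every closed complement of $\mathcal N_j$.

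\begin{lemma}[Improved Decay]\label{lem:decay}
Every $\varphi\in\mathcal N_j$ satisfies $\int_{|x|>S}\varphi^2\,dx=O((\log S)^{-3})$ as $S\to\infty$.
\end{lemma}
\begin{proof}
\textbf{Step 1.} We claim that, for large $t$ and all $f\in H^1(S^3)$,
\begin{equation}\label{eq:S3}
\int_{S^3}\bigl(|\nabla f|^2+e^{2t}P(e^t\omega)f^2\bigr)\ge\frac{11}{2t}\int_{S^3}f^2.
\end{equation}
Otherwise there are $t\to\infty$ and normalized functions $f$ violating \eqref{eq:S3}. After a change of sign, these converge in $H^1(S^3)$ to the constant $(2\pi^2)^{-1/2}$.

Each pair potential depends only on the orthogonal projection $z\in\R^2$ of its argument onto a plane. The three circles $\{z=0\}$ in $S^3$ are disjoint. In coordinates $(z,\phi)$ the measure is $dz\,d\phi$, and $|\nabla f|^2\ge(1-|z|^2)|\nabla_zf|^2$. Let $\bar f(s)$ be the mean of $f$ over the torus $\{|z|=s\}$. For fixed small $d$, the trace theorem gives $\bar f(d)^2\to(2\pi^2)^{-1}$.

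Choose $r$ so that the pair potential does not vanish almost everywhere on $\{|z|<r\}$. On this disc, the Poincar\'e and trace inequalities bound the square of the boundary mean of a function by its Dirichlet energy plus its potential energy. This bound is scale invariant in two dimensions. Rescaling it and averaging in $\phi$ gives $\bar f(re^{-t})^2\le C/t$. Hence the Dirichlet energy in the tube $\{|z|<d\}$ is at least
\[
(1-d^2)\,4\pi^2\int_{re^{-t}}^d\bar f'(s)^2s\,ds
\ge(1-d^2)\,4\pi^2\frac{\bigl(\bar f(d)-\bar f(re^{-t})\bigr)^2}{\log(de^t/r)}
=(1-d^2)\frac{2+o(1)}t.
\]
For small $d$ the three tubes are disjoint, and their contributions add up to more than $11/(2t)$. This contradiction proves \eqref{eq:S3}.

\textbf{Step 2.} The function $y(t,\omega)=e^t\varphi(e^t\omega)$ satisfies
\[
\ddot y=\bigl(-\Delta_{S^3}+1+e^{2t}(V_j+P)\bigr)y.
\]
For large $t$ the potentials are locally bounded, so $y$ is locally $H^2$. Let $\nu(t)=\|y(t)\|_{L^2(S^3)}$. By Hardy's inequality $\nu\in L^2$. By \eqref{eq:S3} and $e^{2t}V_j=O(e^{-\delta t})$, we have $\nu''\ge(1+5/t)\nu$ wherever $t$ is large and $\nu>0$.

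The function $\bar\nu=t^{-2}e^{-t}$ satisfies the opposite inequality for $t\ge6$. Choose a large $t_0$ and $C$ with $\nu(t_0)<C\bar\nu(t_0)$. On $[t_0,\infty)$ the difference $\nu-C\bar\nu$ is square integrable, and it is convex wherever it is positive. It is therefore nowhere positive. We conclude that
\[
\int_{|x|>S}\varphi^2\,dx=\int_{\log S}^\infty e^{2t}\nu^2\,dt\le C\int_{\log S}^\infty t^{-4}\,dt.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Let $Q'$ be the form of $H'$. We first show that, for large $S$,
\begin{equation}\label{eq:ext}
Q'[\psi]\ge c\int\frac{\psi^2}{|x|^2\log^2|x|}\,dx\qquad\text{if }\psi=0\text{ on }\{|x|<S\}.
\end{equation}
Use the partition \eqref{eq:partition}, extended homogeneously to $\R^6$, and put $\psi_i=\chi_i\psi$. The IMS error is at most
\[
\eta\sum_j\int_{|x_j|>d_0|x|}|x_j|^{-2}\bigl(\psi_0^2+\psi_j^2\bigr)dx.
\]
On the support of $\psi_0$ we drop the pair potentials and use $V_j=O(|x|^{-2-\delta})$. By Hardy's inequalities in $\R^6$ and $\R^4$, the energy of $\psi_0$ minus its share of the error is at least $\frac12\|\nabla\psi_0\|_2^2$, provided $\eta$ is small and $S$ is large.

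Now let $j\ge1$ and write $y=y_j$. On the support of $\psi_j$ we have $|x|/2\le|y|\le|x|$. Choose a basis $(\varphi^i)$ of $\mathcal N_j$ and functions $g_i\in C_c^\infty(\R^4)$ dual to it in $L^2$. Decompose
\[
\psi_j=\sum_i\beta_i(y)\varphi^i(x_j)+\zeta,\qquad\beta_i(y)=\int g_i\psi_j\,dx_j.
\]
Then $|\beta(y)|^2\le C\int\psi_j^2\,dx_j$. Dropping the pair potentials that involve particle $j$, and using the coercivity of $h_j'$ on the complement of $\mathcal N_j$ defined by the $g_i$, we get
\[
Q'[\psi_j]\ge c\|\nabla_{x_j}\zeta\|_2^2+\|\nabla_y\psi_j\|_2^2-C\int|y|^{-2-\delta}\psi_j^2\,dx.
\]
By Hardy's inequality and Lemma~\ref{lem:decay}, the share of $\psi_j$ in the IMS error is at most
\[
2\eta\|\nabla_{x_j}\zeta\|_2^2+C_{d_0}\int|y|^{-2}(\log|y|)^{-3}\psi_j^2\,dx.
\]
We fix $\eta\le c/2$. Since $\psi_j$ vanishes for $|y|<S/2$, Hardy's inequality in the plane gives
\[
\|\nabla_y\psi_j\|_2^2\ge\frac14\int|y|^{-2}(\log|y|)^{-2}\psi_j^2\,dx.
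\]
For large $S$, half of this absorbs the negative terms. Summing over the partition proves \eqref{eq:ext}.

Finally, with $c$ from \eqref{eq:ext}, let $\vartheta=\min\{\pi/2,\sqrt c\,(\log\log|x|-\log\log S)\}$ for $|x|\ge S$, and $\vartheta=0$ otherwise. The IMS formula and \eqref{eq:ext} give, for every $\psi\in H^1(\R^6)$,
\[
Q'[\psi]\ge Q'[\psi\cos\vartheta]-C\|\psi\cos\vartheta\|_2^2.
\]
The function $\psi\cos\vartheta$ is supported in a fixed ball. By Rellich's theorem, the right-hand side is nonnegative for $\psi$ in a subspace of finite codimension.
\end{proof}

\appendix
\section{Evaluation of an Overlap Integral}\label{app:int}
Let $j\ne k$ and $\sigma=\sigma_{jk}$. We show that
\[
\mathcal I=\frac1{4\pi^3}\int_{S^5}|\omega_j|^{-2}|\omega_k|^{-2}\,d\omega
\]
equals the number $A_{jk}$ in \eqref{eq:matrices}. By polar coordinates,
\[
2\pi^3\mathcal I=\int_{\R^6}\frac{e^{-|x|^2}}{|x_j|^2|x_k|^2}\,dx
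=\int_0^\infty\!\!\int_0^\infty\!\!\int_{\R^6}e^{-|x|^2-s|x_j|^2-t|x_k|^2}\,dx\,ds\,dt.
\]
With $n=1+s+t$, the Gaussian integral equals $\pi^3$ divided by the determinant of the $3\times3$ matrix $n-se_je_j^\top-te_ke_k^\top$. This determinant is $n(n+\sigma st)$. Substituting $u=s/n$ and $v=t/n$, we find
\[
2\mathcal I=\int_0^1\!\!\int_0^{1-u}\frac{dv\,du}{1-u-v+\sigma uv}
=\int_0^1\frac{-\log(\sigma u)}{1-\sigma u}\,du
=\frac{\Li_2(1)-\Li_2(1-\sigma)}\sigma.
\]
Since $\Li_2(1)=\pi^2/6$, this is the claim.

\section{The Three-Body Operator at Zero Energy}\label{app:res}
\begin{proof}[Proof of Lemma~\ref{lem:res}]
We drop the index $j$. Since $V\in L^2(\R^4)$, the Sobolev and Rellich theorems show that $\int Vf^2$ is a compact form on $\dot H^1(\R^4)$. Thus $h$ is represented by a nonnegative compact perturbation of the identity. It is coercive on the orthogonal complement of its kernel $\mathcal N$, and it has a virtual level exactly when $\mathcal N\ne\{0\}$.

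Let $f\in\mathcal N$. Then
\[
f=-(4\pi^2|x|^2)^{-1}*(Vf).
\]
Since $f\in L^4$, interior elliptic estimates on the balls $B(x,|x|/2)$ give $f=O(|x|^{-1})$ at infinity. If $f=O(|x|^{-s})$ with $s\ge1$, the convolution formula improves this to $f=O(|x|^{-\min\{s+\delta/2,2\}})$. After finitely many steps we obtain $Vf=O(|x|^{-4-\delta})$. Expanding the convolution kernel and its gradient now gives
\[
f=c(f)|x|^{-2}+O(|x|^{-2-\delta}),\qquad\nabla f=c(f)\nabla|x|^{-2}+O(|x|^{-3-\delta}),
\]
where $c(f)=-(4\pi^2)^{-1}\int Vf$. In particular $Df=O(|x|^{-2-\delta})$.

It remains to show that $c(f)=0$ implies $f=0$. Since $h[|f|]=h[f]=0$ and $h\ge0$, the function $g=|f|$ lies in $\mathcal N$, and $c(g)=0$. Outside a large ball, $|x|^{-2}+|x|^{-2-\delta/2}$ is a subsolution of $h$, and the comparison principle holds by Hardy's inequality. If $g$ were positive on the boundary of that ball, comparison would give $c(g)>0$. So $g$ vanishes at some point of this sphere, and by Harnack's inequality $g$ has compact support.

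Let $\epsilon>0$, and test $hg=0$ with $\chi/(g+\epsilon)$, where $\chi\in C_c^\infty$ equals one near the support of $g$. This gives
\[
\int|\nabla\log(1+g/\epsilon)|^2\,dx\le\int_{\operatorname{supp}g}|V|\,dx.
\]
By the Poincar\'e inequality, $\log(1+g/\epsilon)$ stays bounded in $L^2$ as $\epsilon\downarrow0$. Hence $g=0$.

Thus $\dim\mathcal N\le1$. If $\mathcal N\neq\{0\}$, there is a unique $\varphi\in\mathcal N$ with $c(\varphi)=1$. Since $|\varphi|$ has the same two properties, $\varphi\ge0$.
\end{proof}

\end{document}
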